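# Romeo and Juliet Meeting Near a Small Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the rendezvous game with adversaries, Facilitator tries to bring Romeo and Juliet to a common vertex of a graph, and Divider uses $k$ agents to keep them apart. Fomin, Golovach, and Thilikos asked whether finding the winner is fixed-parameter tractable (FPT) in the neighborhood diversity, or at least in the vertex cover number. Misra, Mulpuri, Tale, and Viramgami expected W[1]-hardness for the latter parameter.

We prove, without any complexity assumption, that the problem is not FPT in either parameter. On $n$-vertex graphs with a vertex cover of size $p$, it requires time $n^{2^{p-O(\sqrt p)}}$ and can be solved in time $n^{O(2^p)}$. For neighborhood diversity $p$, the optimal exponent is $\Theta(p)$. The problem is EXPTIME-complete on graphs with vertex cover number $O(\log n)$ and on graphs of constant treedepth. Finally, we show that W[1]-hardness for the vertex cover number would give unexpectedly efficient certificates for the absence of cliques.

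## 1 Introduction

The rendezvous game with adversaries, due to Fomin, Golovach, and Thilikos [4], asks whether a moving separator can keep two vertices apart. It takes place on a finite connected undirected graph $G$. *Facilitator* controls Romeo and Juliet, who start at given vertices $s$ and $t$. *Divider* distributes $k$ agents over the other vertices, and several agents may share a vertex.

The players alternate, and Facilitator goes first. In a turn, each piece of the player stays where it is or crosses one edge. It may not enter a vertex held by the opponent. Facilitator wins once Romeo and Juliet share a vertex, and Divider wins if this never happens.

> **Rendezvous**
>
> **Input:** A graph $G$, vertices $s$ and $t$, and an integer $k\ge1$.
>
> **Question:** Does Facilitator have a winning strategy against $k$ agents?

In **Rendezvous in Time**, she must win within $\tau$ moves, where $\tau$ is given in binary.

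### Known Results

Both problems can be solved in time $n^{O(k)}$, are PSPACE-hard, and are co-W[2]-hard parameterized by $k$ [4]. Gahlawat, Křišťan, and Valla [7] showed that Rendezvous is EXPTIME-complete on general graphs.

Rendezvous in Time is FPT in the neighborhood diversity together with $\tau$ [4]. The same paper asks whether either problem is FPT in the neighborhood diversity alone, and singles out the vertex cover number as a special case.

Misra, Mulpuri, Tale, and Viramgami [12] proved that Rendezvous is co-NP-hard for constant pathwidth and for constant feedback vertex set number. They also proved that it is FPT in the vertex cover number together with $k$. Their closing question is whether it is W[1]-hard for the vertex cover number alone. They expected a positive answer, but noted that the problems known to be hard for this parameter carry extra data, such as lists or weights.

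### Our Contributions

Our main theorem answers the questions of [4] on both parameters. It assumes neither FPT $\ne$ W[1] nor the Exponential Time Hypothesis, a refutation of which has recently been announced (see [9]).

**Theorem 1.** *There is a constant $c$ such that, for every sufficiently large $p$, no deterministic algorithm solves Rendezvous*

- *in time $O(n^{2^{p-c\sqrt p}})$ on graphs with vertex cover number at most $p$, or*
- *in time $O(n^{p/c})$ on graphs with neighborhood diversity at most $p$.*

*In particular, Rendezvous is not FPT in either parameter.*

Thus a problem on unweighted graphs can be provably intractable for the vertex cover number, with an exponent that is itself exponential in the parameter. The same construction strengthens the theorem of [7] and the constant-pathwidth hardness of [12].

**Theorem 2.** *Rendezvous is EXPTIME-complete even when restricted to*

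- *graphs with vertex cover number $O(\log n)$, or*
- *graphs whose treedepth is at most a fixed constant.*

The bounds of Theorem 1 are optimal up to the term $c\sqrt p$ and the factor $c$, respectively.

**Theorem 3.** *Rendezvous can be solved in time $n^{O(p)}$ on graphs with neighborhood diversity $p$, and hence in time $n^{O(2^p)}$ on graphs with vertex cover number $p$.*

Theorems 1–3 also hold for Rendezvous in Time.

Theorem 1 establishes the intractability anticipated in [12], but it does not establish W[1]-hardness. To that literal question we give a conditional negative answer.

**Theorem 4.** *Suppose that Rendezvous, parameterized by the vertex cover number, is W[1]-hard or co-W[1]-hard under parameterized many-one reductions. Then there is a constant $c$ such that, for every fixed $\ell$, the $n$-vertex graphs with no $\ell$-clique can be recognized nondeterministically in time $O(n^c)$ with $O(n^3)$ bits of advice.*

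The conclusion is a nondeterministic, non-uniform analogue of FPT = W[1].

The main new ingredient is a construction that forces Divider to obey prescribed linear inequalities on the numbers of his agents for an unlimited time. Each set on which agents are counted costs little more than one cover vertex. We then show that about $m$ such sets suffice to operate almost $2^m$ counters.

Several ideas come from earlier work.

- Threatening a meeting in order to pin down agents is the basic device of [4, 12].
- Adachi, Iwata, and Kasai [1] derived unconditional bounds for games from a hierarchy theorem; see also Berkholz [2].
- Lampis [11] used unary languages for lower bounds on very simple graphs.
- Foucaud et al. [6] used sets of equal size to address many objects through a small separator.
- Our algorithm counts by vertex types, as do [4, 10, 13].
- Theorem 4 adapts the covering argument of Fortnow and Santhanam [5].

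**Organization of the paper.** Section 2 fixes notation. Section 3 reduces an auxiliary game to Rendezvous, and Section 4 programs this game. Theorems 1 and 2 are proved in Sections 5 and 6, and Theorems 3 and 4 in Section 7.

## 2 Preliminaries

**Graph theory.** For a vertex set $\Omega$, let $N[\Omega]$ be its closed neighborhood, and let $N(\Omega)=N[\Omega]\setminus\Omega$. Two multisets of vertices are *adjacent* if one arises from the other by moving each element along at most one edge.

Vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This is an equivalence relation. Each class is a clique or an independent set, and two classes are joined either completely or not at all. The number of classes is the *neighborhood diversity* $\mathrm{nd}(G)$. It satisfies $\mathrm{nd}(G)\le2^{\mathrm{vc}(G)}+\mathrm{vc}(G)$, where $\mathrm{vc}$ is the vertex cover number [10].

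If every component of $G-X$ has a vertex cover of size at most $a$, then $G$ has treedepth at most $|X|+a+1$.

**Complexity.** A problem is FPT in a parameter $p$ if it can be solved in time $f(p)n^{O(1)}$ for a computable $f$. We measure time on multitape Turing machines. A polynomially related model changes only the constant in Theorem 1.

Let $\mathsf E=\mathrm{DTIME}(2^{O(n)})$. By padding, $\mathsf E$ contains an EXPTIME-complete language. We use two further facts.

**Fact 5** (Chandra, Kozen, and Stockmeyer [3]). *Every language in $\mathsf E$ is accepted by an alternating Turing machine in linear space.*

After adding a clock and enlarging the alphabet, we may assume that all computation paths halt, and that the machine uses only its input cells, on one tape with end markers.

**Fact 6.** *Some language $\mathcal L\subseteq0^*$ in $\mathsf E$ cannot be decided in time $O(2^\sigma)$ on inputs of length $\sigma$.*

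*Proof.* By the time hierarchy theorem [8], some binary language $A$ is decidable in time $O(2^{2^{j+3}})$ but not in time $O(2^{2^{j+1}})$, where $j$ is the input length. Put $0^\sigma$ in $\mathcal L$ if the binary expansion of $\sigma$ is $1x$ with $x\in A$. Both claims follow from $2^{|x|}\le\sigma<2^{|x|+1}$. ∎

**Rendezvous games with adversaries.** We call Romeo and Juliet the *lovers* and reserve the word *agent* for Divider's pieces. A vertex is *occupied* if it holds an agent.

If the lovers have an unoccupied common neighbor on Facilitator's turn, she wins at once. A set $\Omega$ is *sealed* if it contains exactly one lover and all of $N(\Omega)$ is occupied. Divider then wins by standing still. All games below are finite-state reachability games, so one of the players has a winning strategy.

## 3 Reducing Quota Games to Rendezvous

A *quota game* $\mathcal Q$ consists of:

- a graph $B$, the *board*, with a nonempty multiset $C_0$ of vertices carrying *tokens*;
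- a graph $H$ of *states*, with a start state $h_0$;
- for each state $h\ne h_0$, a *veto set* $K_h\subseteq V(B)$ and a list of *quotas* $(U,\delta)$, where $U\subseteq V(B)$ and $1\le\delta\le|C_0|$.

We put $K_{h_0}=V(B)$. A multiset $C$ *meets* $(U,\delta)$ if it has at least $\delta$ tokens on $U$. It *vetoes* $h$ if it has a token on $K_h$.

Play starts at $(h_0,C_0)$. At position $(h,C)$, Facilitator names a neighbor $h'$ of $h$ that $C$ does not veto. Divider answers with a multiset $C'$ that is adjacent to $C$ and meets every quota of $h'$. Play continues at $(h',C')$. Facilitator wins if Divider has no answer. Divider wins if she has no move or if play never ends.

### Reduction

We construct an instance $(G,s,t,k)$ from $\mathcal Q$. Let $\nu$ be the total number of quotas, and put
$$\theta=\nu+2|V(H)|+|\operatorname{supp}C_0|+1,\qquad \kappa=|C_0|+\theta+3 .$$

**The board and the houses.** Let $B^+$ be $B$ with an additional isolated vertex $g$, the *reserve*. Let $C_0^+$ be $C_0$ with $\theta+3$ additional tokens on $g$, so that $|C_0^+|=\kappa$. The graph $G$ contains $B^+$, a copy of $H$ on a set $S=\{s_h:h\in V(H)\}$, and a vertex $t_0$. We think of $S$ and $\{t_0\}$ as the houses of Romeo and Juliet.

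**Gates and tests.** For each distinct set $U$ that occurs in a quota, or that equals $\{v\}$ for some $v\in\operatorname{supp}C_0^+$, add one *gate* $x_U$ adjacent to all of $U$. Add two further gates $y_1,y_2$, each adjacent to all of $V(B^+)$. Write $U(x)$ for the set of neighbors of a gate $x$ in $B^+$.

A *test* is a triple of a state, a gate, and a demand. There are $\theta$ tests:

- $(h,x_U,\delta)$ for each quota $(U,\delta)$ of each state $h$;
- $(h,y_1,\kappa)$ and $(h,y_2,\kappa)$ for each state $h$;
- $(h_0,x_{\{v\}},\delta)$ for each vertex $v$ with multiplicity $\delta>0$ in $C_0^+$.

**Stations, sinks, and corridors.** Add vertices called *R-stations* and *J-stations*, and assign one of each kind to every test. We require that every station is used, that distinct tests get distinct pairs, and that tests with the same R-station have the same state. Let $\Delta$ be the largest number of tests at one station. We use two assignments.

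- In the *private layout*, each test has its own two stations, so $\Delta=1$.
- In the *shared layout*, the tests of each state are split into as few blocks of size at most $\lceil\sqrt\theta\rceil$ as possible. Each block gets its own R-station, and the $i$-th test of every block gets the $i$-th J-station. There are at most $|V(H)|+2\lceil\sqrt\theta\rceil$ stations.

For each test $(h,x,\delta)$, add $\delta$ *sinks*, each adjacent to $x$ and to the two stations of the test. For each R-station $a$ of a state $h$, add an *R-corridor* vertex $\hat a$ adjacent to $a$ and $s_h$. For each J-station $b$, add a *J-corridor* vertex $\hat b$ adjacent to $b$ and $t_0$.

**Vetoes, posts, and the hub.** For each state $h$, add a vertex $v_h$ adjacent to $K_h$ and to the R-stations of $h$. Add a set $P$ of $2\Delta+3$ *posts*, each adjacent to all of $S\cup\{t_0\}$. Add a *hub* $o$ adjacent to all posts, gates, stations, and vertices $v_h$. Set
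$$k=|P|+\kappa .$$

**The start gadget.** Add vertices $s,t,s',t',z,z'$ and a set $Z$ of $k-1$ vertices, with:

- the paths $s\,s'\,s_{h_0}$ and $t\,t'\,t_0$;
- all edges between $Z$ and $\{s,t,z,z'\}$;
- all edges from $z$ to $V(B^+)\cup P$;
- the edges from $z'$ to $s,t,s',t'$, and $g$.

The graph $G$ is connected, and it has no other edges.

### Intuition for the correctness

Juliet waits at $t_0$ while Romeo names states by walking in $S$. The posts are their common neighbors, so the agents there cannot leave.

At any time, the lovers can reach the two stations of a test of the current state in two moves. Divider then has two moves to fill its sinks, and he can do so only through its gate. This enforces the quotas. The gates $y_1,y_2$ keep the tokens on the board.

A test only has to be threatened. If a lover leaves home, the agents on the posts are released, and through the hub they reach any gate or station in two moves. This is too late to stop a properly started test, but early enough to punish other excursions. A token that steps onto $v_h$ can block every test of $h$, which implements a veto.

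**Lemma 7.** *If Divider wins $\mathcal Q$, then $(G,s,t,k)$ is a No-instance of Rendezvous.*

*Proof.* Let $\Omega_R$ consist of $s'$, $S$, and the R-corridors. Let $\Omega_J$ consist of $t'$, $t_0$, and the J-corridors. Then
$$N(\Omega_R)=\{s,z'\}\cup P\cup\{\text{R-stations}\},\qquad N(\Omega_J)=\{t,z'\}\cup P\cup\{\text{J-stations}\}.$$
A *squad* is a set of $\theta$ agents, which is enough to occupy all stations of one kind. The *mirror* of a case exchanges the two lovers and their sides of the construction.

Divider uses four types of positions, each with Facilitator to move.

1. The lovers are at $(s,t)$, and there is one agent on each vertex of $Z\cup\{z'\}$.
2. The lovers are at $(s',t')$. Three agents are on $z'$ and the rest are on $z$.
3. The lovers are at $(s_h,t_0)$. There is one agent, a *sentinel*, on each post, and there are $\theta+3$ agents on $g$. The rest form a multiset $C$ on $B$ such that Divider wins $\mathcal Q$ from $(h,C)$. For every test $(h,x,\delta)$, at least $\delta$ agents are on $U(x)$.
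4. Romeo is in $S\cup\{s'\}$, Juliet is in $\Omega_J$, all of $P\cup\{s,z'\}$ is occupied, and a squad is on $o$. The mirror positions also have this type.

He starts with type 1. We show that from each type he can seal a set or reach one of the types again, with no meeting in between. If neither lover moves, he stands still. Agents that are not mentioned stay where they are.

**Type 4.** After Facilitator's move, Romeo is in $\Omega_R$. Juliet is in $\Omega_J$, at $t$, or at a J-station. The squad occupies the R-stations and seals $\Omega_R$. The mirror case is the same.

**Type 1.** Romeo moves within $\{s,s'\}$ and Juliet within $\{t,t'\}$. After $(s',t')$, Divider moves to type 2. After $(s,t')$, he moves the agent on $z'$ to $s'$, and three agents from $Z$ to $t,z,z'$. This seals $\{s\}\cup Z$. The case $(s',t)$ is the mirror.

**Type 2.** Romeo moves within $\{s,s',s_{h_0}\}$ and Juliet within $\{t,t',t_0\}$.

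- After $(s,t)$, Divider returns to type 1.
- After $(s_{h_0},t_0)$, the agents on $z'$ go to $g$. Those on $z$ complete a position of type 3 with $C=C_0$.
- After $(s,t')$ or $(s,t_0)$, two agents go from $z'$ to $s'$ and $t$. This seals $\{s\}\cup Z$.
- After $(s',t_0)$, one agent goes from $z'$ to $s$. The $k-3\ge|P|+\theta$ agents on $z$ occupy all posts, with an additional squad on one post. After Facilitator's next move, Romeo is in $\{s',s_{h_0}\}$ and Juliet is in $\Omega_J$. The squad goes to $o$, giving type 4.

The remaining cases are mirrors of the last two.

**Type 3.** Romeo moves within $\Omega_R$ and Juliet within $\Omega_J$. There are five cases.

*(a) The lovers are at $(s',t')$.* Three agents go from $g$ to $z'$, and all others go to $z$. This gives type 2.

*(b) Exactly one of $s',t'$ holds a lover.* Suppose that it is $s'$; the other case is the mirror. Let $\Omega=\{s',s\}\cup Z$, so that $N(\Omega)=\{s_{h_0},t,z,z'\}$. Two sentinels go to $s_{h_0}$ and $z$, and two agents go from $g$ to $z'$. After Facilitator's next move, Romeo is in $\{s',s\}$. Juliet is outside $N[\Omega]$, because she was not at $t'$. One agent goes from $z'$ to $t$ and seals $\Omega$.

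*(c) Neither $s'$ nor $t'$ holds a lover, and some lover is in a corridor.* Suppose first that Romeo is at $\hat a$. Then $a$ is a station of $h$. Call a test at $a$ *active* if Juliet is now in the corridor of its J-station. At most one test is active.

Let $\Omega$ consist of $\hat a$, $a$, and the sinks of the inactive tests at $a$. Then $N(\Omega)$ consists of:

- the vertices $s_h$, $o$, and $v_h$;
- the gates and J-stations of the inactive tests at $a$;
- the sinks of the active test, if there is one.

In his first move, Divider sends one sentinel to $s_h$ and the other $2\Delta+2$ to $o$. If a test $(h,x,\delta)$ is active, he also sends $\delta$ agents from $U(x)$ to $x$.

After Facilitator's next move, Romeo is in $\{\hat a,a\}$. Juliet is in $\Omega_J$, on a post, or at the station whose corridor she was in. That station belongs to no inactive test at $a$, so she is outside $N[\Omega]$. The $\delta$ agents now fill the sinks of the active test. The sentinels on $o$ occupy $o$, $v_h$, and the at most $2\Delta$ required gates and stations. This seals $\Omega$.

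Otherwise, Romeo is in $S$ and Juliet is at some $\hat b$. Let $\Omega$ consist of $\hat b$, $b$, and all sinks adjacent to $b$. One sentinel goes to $t_0$ and the others go to $o$. After Facilitator's next move, Juliet is in $\{\hat b,b\}$ and Romeo is in $\Omega_R\cup P$. The sentinels on $o$ occupy $o$ and the gates and R-stations of all tests at $b$. This seals $\Omega$.

*(d) The lovers are at $(s_{h'},t_0)$, where $h'\neq h$ is not vetoed.* Divider plays a winning answer in $\mathcal Q$ and obtains type 3. Note that $h'\ne h_0$, since $h_0$ is always vetoed.

*(e) The lovers are at $(s_{h'},t_0)$, where $h'\ne h$ is vetoed.* One agent goes from $K_{h'}$ to $v_{h'}$. From $g$, two agents go to $z'$ and a squad goes to $y_1$.

After Facilitator's next move, Juliet is in $\Omega_J$. If Romeo has entered a corridor $\hat a$, the agent on $v_{h'}$ goes to $a$ and a sentinel goes to $s_{h'}$. This seals $\{\hat a\}$. Otherwise Romeo is in $S\cup\{s'\}$. One agent goes from $z'$ to $s$ and the squad goes to $o$, giving type 4. ∎

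**Lemma 8.** *If Facilitator wins $\mathcal Q$, then $(G,s,t,k)$ is a Yes-instance of Rendezvous.*

*Proof.* For a state $h$, let $D_h$ consist of $o$, $v_h$, and all stations, corridors, and sinks.

**Claim.** *Suppose that the lovers are at $(s_h,t_0)$, Facilitator is to move, and no agent is in $D_h$. If she cannot force a meeting within three moves, then:*

- *each post holds exactly one agent, and the other $\kappa$ agents are on $B^+$;*
- *for every test $(h,x,\delta)$, at least $\delta$ agents are on $U(x)$.*

*Proof of the claim.* The posts are common neighbors of the lovers, so all are occupied. Hence at most $\kappa$ agents are elsewhere.

Consider a test $(h,x,\delta)$ with stations $a,b$. Since $N[\{a,b\}]\subseteq D_h$, the lovers can move to $(\hat a,\hat b)$ and then to $(a,b)$, whatever Divider does. All $\delta$ sinks must be occupied after his second move, or the lovers meet. So at least $\delta$ agents are now within distance two of these sinks, that is, in $N[\{a,b,x\}]$. As no agent is in $D_h$, they lie in $\{x\}\cup U(x)$.

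Apply this to $(h,y_1,\kappa)$ and $(h,y_2,\kappa)$. Exactly $\kappa$ agents are off the posts, and all of them lie in
$$\bigl(\{y_1\}\cup V(B^+)\bigr)\cap\bigl(\{y_2\}\cup V(B^+)\bigr)=V(B^+).$$
In particular, no gate is occupied, which gives the second assertion. ◁

The vertices $s,t$ have the $k$ common neighbors $Z\cup\{z'\}$. Divider must start with one agent on each. Facilitator moves to $(s',t')$. After the reply, all agents are in $Z\cup\{s,t,z,z',g\}$, so she can move to $(s_{h_0},t_0)$.

After the next reply, every agent is in the start gadget, on a post, on $B^+$, or on a gate. Thus the claim applies. The demands of the tests $(h_0,x_{\{v\}},\delta)$ sum to $\kappa$. So either she wins, or the agents on $B^+$ form exactly $C_0^+$.

She now follows her winning strategy in $\mathcal Q$. Suppose that the lovers are at $(s_h,t_0)$, each post holds one agent, $\theta+3$ agents are on $g$, and the others form $C$ on $B$. Let $h'$ be the state that her strategy names at $(h,C)$. She moves Romeo to $s_{h'}$.

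No post and no vertex of $C\cup\{g\}$ is adjacent to $v_{h'}$, because $C$ does not veto $h'$. Moreover, no post is adjacent to another post or to $B^+$. If an agent leaves a post, that post is therefore empty and she wins. Otherwise, only agents on $B^+$ move, and they cannot reach $D_{h'}$.

The claim applies again. Either she wins, or these agents are still on $B^+$ and meet all quotas of $h'$. Since $g$ is isolated in $B^+$, Divider's move is then a legal answer in $\mathcal Q$. Eventually no legal answer exists, and she wins. ∎

The graph $G$ has a vertex cover consisting of a vertex cover of $B$, the gates, the stations, all $s_h$ and $v_h$, and $t_0,o,s,t,z,z'$. If $q$ distinct sets occur in the quotas, the shared layout therefore gives
$$\mathrm{vc}(G)\le \mathrm{vc}(B)+q+O\bigl(|V(H)|+|\operatorname{supp}C_0|+\sqrt\nu\bigr).\tag{1}$$
The sinks of one test are twins, as are the posts and the vertices of $Z$. Hence
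$$\mathrm{nd}(G)\le|V(B)|+O(\theta).\tag{2}$$
Neither bound depends on the number of tokens.

## 4 Simulating Alternating Machines

### Transfer programs

A *transfer program* has a finite set of *bins*, partitioned into *groups*, and an initial distribution of $M\ge2$ tokens over the bins. It also has a directed graph of *instructions*, one of which is the first. Every instruction has:

- at least one successor;
- an *owner*, who is Facilitator or Divider;
- at most one *transfer* $A\to A'$ between two groups;
- a list of *checks* $(U,\delta)$, where $U$ is a set of bins and $1\le\delta\le M$.

An instruction is executed as follows. If it has a transfer, Divider moves one token from a bin in $A$ to a bin in $A'$, choosing both bins himself. He loses if this is impossible. He also loses if, afterwards, some check $(U,\delta)$ finds fewer than $\delta$ tokens in $U$. Then the owner chooses a successor. Divider wins infinite plays.

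Let $\lambda$ be the total number of instructions, arcs, groups, and initially nonempty bins. Initially empty bins do not count toward $\lambda$.

**Lemma 9.** *Consider a transfer program with $\beta$ bins and $\nu$ checks, in which $q$ distinct sets occur. In time polynomial in $\beta+\lambda+\nu+M$, one can construct an instance of Rendezvous with the same winner, using either layout. With the shared layout,*
$$\mathrm{vc}(G)\le q+O(\lambda+\sqrt\nu),\qquad \mathrm{nd}(G)\le\beta+O(\lambda+\nu).$$

*Proof.* We build a quota game and apply Section 3.

**States.** The states are $h_0$ and four states $I^1,I^2,I^3,I^4$ for each instruction $I$. Draw arcs $I^1\to I^2\to I^3\to I^4$. Also draw arcs from $I^4$ to the first state of every successor of $I$, and from $h_0$ to the first state of the first instruction. Let $H$ be the underlying undirected graph.

**Data.** The bins form an independent set of the board and carry their initial tokens. Each group $A$ has a *port* $\pi_A$ adjacent to its bins. One more vertex $\pi$ is adjacent to all ports.

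Suppose that $I$ has a transfer $A\to A'$. Each of $I^1,I^2,I^3$ requires $M-1$ tokens on bins. These three states also require one token on $\pi_A$, $\pi$, and $\pi_{A'}$, respectively. The state $I^4$ requires $M$ tokens on bins. If $I$ has no transfer, all four states require $M$ tokens on bins. In both cases, the checks of $I$ are further quotas of $I^4$.

A token that is on a bin before and after a move has not moved, and no bin is adjacent to $\pi$. Hence a transfer forces exactly one token to travel from a bin of $A$ through $\pi_A,\pi,\pi_{A'}$ to a bin of $A'$, while the other $M-1$ tokens stay. Every such journey is allowed, subject to the checks.

**Control.** If $h=I^4$ and Divider owns $I$, the *offers* of $h$ are the singletons of its out-neighbors. Every other state has a single offer, the set of all its out-neighbors.

A separate part of the board has a *control vertex* $(h,O)$ for each offer $O$ of each state $h$. Join $(h,O)$ to $(h',O')$ whenever $h'\in O$. This part carries one token, initially on the control vertex of $h_0$. Each state $h'\ne h_0$ requires a token on one of its own control vertices, and has the veto set
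$$K_{h'}=\{(h,O): hh'\in E(H),\ h'\notin O\}.$$
Thus Divider selects an offer whenever a state is entered, and Facilitator can next name exactly the states in that offer. The quota game therefore has the same winner as the program.

The board has $O(\lambda)$ vertices other than bins, and they form a vertex cover. There are $O(\lambda)$ states, $O(\lambda)$ additional quotas, and $O(\lambda)$ vertices that initially carry tokens. Lemmas 7 and 8, together with (1) and (2), finish the proof. ∎

### Registers

Fix a capacity $T$. A *register* consists of two bins $X,\bar X$ holding $T$ tokens in total, each bin forming its own group. Its value is the number of tokens in $X$. Transfers between the two bins increment and decrement it.

The checks $(\{X\},j)$ and $(\{\bar X\},T-j)$ express $X\ge j$ and $X\le j$. We omit checks with demand zero. A zero test is an instruction owned by Divider whose two successors check $X\le0$ and $X\ge1$. He must choose the correct branch. An instruction that only loops *accepts*, and one with the check $(\emptyset,1)$ *rejects*.

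Consequently, any counter program can be written as a transfer program with constant-factor overhead, provided its values stay at most $T$. We freely use copying, comparison, addition, multiplication, division with remainder, and exponentiation. Each has a constant-size counter program whose intermediate values are polynomially bounded in its operands and result.

### The driver

Fix a binary language $\mathcal L\in\mathsf E$ and a machine $\mathcal A$ for it as in Fact 5. We may assume that its alphabet has size $2^\gamma$. From now on, constants may depend on $\mathcal A$.

Call $(y,L,w)$ *admissible* if $|y|\le Lw$, $L\le2^w$, and all symbols of $y$ after the first $L$ are zero. Write $y=y_0y_1\cdots$, and put $y_\ell=0$ for $\ell\ge|y|$.

We describe a program, the *driver*, that uses a memory with *cells* numbered $0,\dots,4L-1$. For each $\ell<L$, the cells $4\ell$, $4\ell+1$, and $4\ell+2+y_\ell$ are *present*. The remaining cells are *missing*. All present cells are initially empty.

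The driver accesses the memory through two operations, whose argument is held in a register.

- $\mathrm{Inc}(j)$ adds a token to cell $j$. Divider loses if the cell is missing.
- $\mathrm{Dec}(j)$ removes a token from cell $j$. Divider loses if the cell is missing or empty.

Sections 5 and 6 implement these operations in two different ways.

**Lemma 10.** *There is a driver of constant size such that, for every admissible $(y,L,w)$, Divider wins if and only if $y\in\mathcal L$. Its registers start with $|y|,L,w$ and zeros. All register values, and the total content of the memory, stay below $2^{O(w)}$.*

*Proof.* Put $W=2^{\gamma w}$. Divide the tape of $\mathcal A$ into $L$ blocks of $w$ symbols, and view each block as a number $u<W$.

To *store* $u$ as block $\ell$, call $\mathrm{Inc}(4\ell+1)$ exactly $u$ times and $\mathrm{Inc}(4\ell)$ exactly $W-u$ times. We do this only when both cells are empty.

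To *load* block $\ell$, repeat the following $W$ times: Divider chooses $\varepsilon\in\{0,1\}$, and the driver calls $\mathrm{Dec}(4\ell+\varepsilon)$ and adds $\varepsilon$ to the result. Divider survives exactly when he empties both cells, and the result is then $u$.

To *read* $y_\ell$ for $\ell<L$, Divider chooses $\varepsilon$ and the driver calls $\mathrm{Inc}(4\ell+2+\varepsilon)$. He survives exactly when $\varepsilon=y_\ell$.

The driver first assembles and stores the $L$ blocks of the initial tape, reading each of the first $L$ input bits once. It then simulates $\mathcal A$, keeping the head position in a register. For each step, it loads the block under the head, extracts the symbol, applies a transition, and stores the updated block. Divider chooses the transition in existential states, and Facilitator chooses it in universal states. The driver accepts or rejects when $\mathcal A$ does.

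Divider can always survive a load, a read, or a zero test, and surviving forces the correct result. So he wins exactly when $\mathcal A$ accepts. The memory holds at most $L(W+1)$ tokens, and all register values are $2^{O(w)}$. ∎

## 5 Parameterizing by Vertex Cover

A separate port for every cell would cost $\Theta(L)$ cover vertices. We instead put all cells in one group. Divider may then choose the cell of a transfer, and about $\log_2L$ checks force him to choose correctly.

For $m\ge4$, let
$$L_m=\left\lfloor\frac14\binom m{\lfloor m/2\rfloor}\right\rfloor\ \ge\ \frac{2^m}{8(m+1)} .$$

**Lemma 11.** *For each binary language $\mathcal L\in\mathsf E$, there is a constant $c_1$ with the following property. Given $w\ge m\ge4$ and an admissible $(y,L_m,w)$, one can construct in time $2^{c_1w}$ an instance of Rendezvous with*
$$L_m\le n\le2^{c_1w},\qquad \mathrm{vc}(G)\le m+c_1\sqrt m,\qquad \mathrm{nd}(G)\le c_1L_m .$$
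*It is a No-instance if and only if $y\in\mathcal L$.*

*Proof.* Write $L=L_m$. We implement the memory of the driver, using the same symbol for a bin and its content.

**Encoding cells.** List the $m$-bit numbers with exactly $\lfloor m/2\rfloor$ ones in increasing order, starting at index zero. For $j<4L$, let the *tag* $F_j\subseteq\{0,\dots,m-1\}$ be the set of positions of the ones in the $j$-th number. No tag contains another. A constant-size counter program computes $F_j$ from $j$ and $m$ by scanning the numbers below $2^m\le2^w$. We supply $m$ in an additional register.

We add three layers.

- The bins $c_j$, one for each present cell, form one group. A pool $\bar c$ forms another.
- The bins $d_0,\dots,d_{m-1}$ form one group. A pool $\bar d$ forms another.
- There are registers $e_{a,\varepsilon}$ for $0\le a<\lceil\log_2m\rceil$ and $\varepsilon\in\{0,1\}$.

Each pool starts with $T$ tokens, and all $c_j,d_i,e_{a,\varepsilon}$ start at zero. Let $\mathrm{bit}_a(i)$ be the $a$-th bit of $i$. Between memory operations we maintain
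$$\sum_{i:\ \mathrm{bit}_a(i)=\varepsilon}d_i=e_{a,\varepsilon}\quad\text{for all }a,\varepsilon,\tag{3}$$
$$\sum_{j:\ i\in F_j}c_j=d_i\quad\text{for all }i.\tag{4}$$

In each equation, the inequality "$\ge$" is a check with demand $T$. For (3), the set is
$$\{d_i:\mathrm{bit}_a(i)=\varepsilon\}\cup\{\bar e_{a,\varepsilon}\}.$$
For (4), it is
$$\{c_j:i\in F_j\}\cup\{d_{i'}:i'\ne i\}\cup\{\bar d\},$$
because $\bar d+\sum_{i'}d_{i'}=T$.

**Changing $d_i$.** To increase or decrease $d_i$ by one, first change $e_{a,\mathrm{bit}_a(i)}$ in the same way for every $a$. Next, transfer a token from $\bar d$ to the group of the $d$-bins for an increase, or in the opposite direction for a decrease. Finally, check all inequalities from (3).

If Divider uses $d_i$, then (3) is restored. Suppose that he uses $d_{i'}$ with $i'\ne i$, and let $a$ be a bit where $i$ and $i'$ differ. In an increase, the check for $(a,\mathrm{bit}_a(i))$ fails. In a decrease, the check for $(a,\mathrm{bit}_a(i'))$ fails. So he must use $d_i$.

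By (3), he can complete a decrease whenever $d_i>0$. The routine takes $i$ in a register. It has $O(\log m)$ instructions, since we unroll the loop over $a$.

**Changing $c_j$.** For $\mathrm{Inc}(j)$, loop over $i\in F_j$ and increase $d_i$ with the preceding routine. This loop is not unrolled. Then transfer a token from $\bar c$ to the group of the $c$-bins, and check all inequalities from (4). For $\mathrm{Dec}(j)$, decrease these $d_i$ and reverse the transfer.

Suppose that Divider uses $c_{j'}$. After an increase, the checks hold exactly when $F_j\subseteq F_{j'}$. After a decrease, they hold exactly when $F_{j'}\subseteq F_j$. Either inclusion forces $j'=j$, which restores (4). Also, if $c_j>0$, then (4) shows that all required decreases of the $d_i$ are possible. Hence both operations behave as specified.

**The parameters.** By Lemma 10, (3), and (4), a capacity $T=2^{O(w)}$ suffices for all registers and pools.

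The driver calls the memory at a constant number of places, and we insert a copy of the routine at each. The resulting transfer program has
$$\lambda=O(\log m),\quad q=m+O(\log m),\quad \nu=O(m),\quad \beta=3L+O(m),\quad M=2^{O(w)}.$$
Lemma 9 with the shared layout gives the stated bounds, and Lemma 10 gives the equivalence. ∎

**Proof of Theorem 1.** Let $\mathcal L$ be the language of Fact 6, and let $c_1$ be its constant from Lemma 11. Fix $m$. Suppose that the instances constructed for this $m$ can be solved in time $O(n^e)$, where $e\ge1$.

Given $0^\sigma$, put $w=\lceil\sigma/L_m\rceil$. For all sufficiently large $\sigma$, we have $w\ge m$ and $(0^\sigma,L_m,w)$ is admissible. Constructing and solving the instance decides $\mathcal L$ in time
$$O(2^{c_1ew})=O(2^{c_1e\sigma/L_m}).$$
Fact 6 forces $e>L_m/c_1$.

For the first statement, take $m=\lfloor p-c_1\sqrt p\rfloor$. Then $\mathrm{vc}(G)\le p$ and $L_m/c_1\ge2^{p-O(\sqrt p)}$.

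For the second, take the largest $m$ with $c_1L_m\le p$. Then $\mathrm{nd}(G)\le p$. Since $L_{m+1}=O(L_m)$, we have $L_m=\Omega(p)$.

An FPT algorithm would give one exponent valid for all $p$, contradicting these bounds. ∎

## 6 EXPTIME-completeness for Logarithmic Vertex Cover and Constant Treedepth

**Proof of Theorem 2.** We may assume $k\le n$, so the $n^{O(k)}$ algorithm of [4] gives membership in EXPTIME. Fix an EXPTIME-complete binary language $\mathcal L\in\mathsf E$. Since EXPTIME is closed under complement, it suffices to reduce $\mathcal L$ to the No-instances.

For the first statement, take the least $m\ge4$ with $L_m\ge|y|$, and put $w=m$. Lemma 11 is then a polynomial-time reduction. It gives $\mathrm{vc}(G)=O(m)=O(\log n)$.

For the second, put $L=|y|+1$ and $w=\lceil\log_2(L+1)\rceil$. We implement the memory differently.

**Reduction.** Each present cell is a bin forming its own group, and there is one pool with $T=2^{O(w)}$ tokens. Consider a memory operation whose argument $j$ is in register $X$. Facilitator chooses an index $i<4L$. Divider then chooses one of three branches:

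- check $X\le i-1$ and accept (this branch is omitted if $i=0$);
- check $X\ge i+1$ and accept;
- perform the required transfer between the pool and cell $i$, and continue the driver (this branch rejects if the cell is missing).

If $i\ne j$, Divider wins. If $i=j$, he must take the third branch, which performs the operation. So the winner is the one given by Lemma 10. Apply Lemma 9 with the private layout. This takes time polynomial in $|y|$.

**The treedepth.** Give index $i$ to cell $i$, to its group, and to the instructions introduced for the choice $i$. Call the remaining bins, groups, and instructions *central*. There are $O(1)$ central objects and $O(1)$ objects of each index. No arc joins instructions with different indices.

Every instruction owned by Divider has $O(1)$ successors, so every state has $O(1)$ control vertices. Every state also has $O(1)$ tests.

A state inherits the index of its instruction, and $h_0$ is central. A state $h$ passes its index to $s_h$, to $v_h$, to its control vertices and their gate, and to the stations, corridors, and sinks of its tests. The port of cell $i$ and the gate for that port also get index $i$.

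Let $X_0$ consist of all vertices without an index, except for sinks and the vertices of $Z$. There are five posts, since $\Delta=1$, and so $|X_0|=O(1)$. In $G-X_0$, the remaining vertices without an index are isolated.

No edge joins vertices with different indices. Indeed, the edges inside $S$, the control edges, and the veto edges of states other than $h_0$ follow edges of $H$. A test uses a gate of its own index or a gate in $X_0$. All other edges stay within one index or meet $X_0$.

Each index has $O(1)$ vertices other than sinks, and the sinks are independent. So every component of $G-X_0$ has a vertex cover of size $O(1)$. Hence $G$ has constant treedepth. ∎

If Facilitator can win, she can do so within $n^{k+2}$ moves, because this bounds the number of positions. In our instances, this number has polynomially many bits. The lower bounds of Theorems 1 and 2 therefore carry over to Rendezvous in Time, which is also in EXPTIME [4].

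## 7 A Matching Algorithm and a Barrier to W[1]-hardness

### The algorithm

Let $V_1,\dots,V_p$ be the twin classes of $G$. We may assume $s\ne t$ and $k\le n$. Consider positions with the lovers on distinct vertices and Facilitator to move.

The *profile* of a position records the classes of the two lovers and two numbers for each $i$: the number $x_i$ of agents in $V_i$, and the number $u_i$ of occupied vertices in $V_i$. A position $\Pi'$ *dominates* $\Pi$ if the lovers' classes and all $x_i$ agree, and $u_i'\ge u_i$ for all $i$. A position is *$\tau$-safe* if Divider can prevent a meeting during Facilitator's next $\tau$ moves.

The *pattern* of a move by Divider records the number $f_{ij}$ of agents going from $V_i$ to $V_j$. Let $x_j^*=\sum_if_{ij}$, and let $a_j$ be the number of vertices of $V_j$ that hold no lover. A pattern is realizable exactly when:

- $\sum_jf_{ij}=x_i$ for all $i$;
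- $f_{ij}=0$ for distinct nonadjacent classes;
- $x_j^*=0$ whenever $a_j=0$.

After such a move, the number of occupied vertices in $V_i$ is at most
$$\begin{cases}\min\{a_i,\ x_i^*\}&\text{if }V_i\text{ is a clique},\\ \min\{a_i,\ \min(f_{ii},u_i)+x_i^*-f_{ii}\}&\text{otherwise.}\end{cases}\tag{5}$$
These bounds can be attained in all classes at once. In a clique, place the agents on as many vertices as possible. In an independent class, retain agents on as many distinct vertices as possible, and send arriving agents to empty vertices first. Call the resulting move *spread*.

**Lemma 12.** *If $\Pi$ is $\tau$-safe and $\Pi'$ dominates $\Pi$, then $\Pi'$ is $\tau$-safe.*

*Proof.* We use induction on $\tau$. The case $\tau=0$ is trivial.

Given a move by Facilitator in $\Pi'$, imitate it in $\Pi$ as follows. A lover who remains in the same class stands still. A lover who enters a new class $V_i$ goes to an unoccupied vertex of $V_i$. Such a vertex exists, because $u_i\le u_i'<|V_i|$.

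If the move in $\Pi'$ were a meeting in $V_i$, the lovers could also meet in $\Pi$. If both enter $V_i$, they choose the same vertex. If one enters, that lover goes to the other's vertex. If neither enters, then $V_i$ is a clique and they are adjacent. Since $\Pi$ is $\tau$-safe, neither the move nor its imitation is a meeting.

Divider has a reply to the imitation that leads to a $(\tau-1)$-safe position. In $\Pi'$, he plays a spread move with the same pattern. The bounds (5) are nondecreasing in $u_i$, so the new position dominates the safe one. The induction hypothesis applies. ∎

**Proof of Theorem 3.** By Lemma 12, $\tau$-safety depends only on the profile, and Divider may be restricted to spread moves. There are at most $p^2(n+1)^{2p}$ profiles. Fix one position for each realizable profile.

We compute the $\tau$-safe profiles from the $(\tau-1)$-safe ones. For each representative, try all of Facilitator's at most $n^2$ moves. For each move that is not a meeting, enumerate the at most $(n+1)^{2p}$ pairs of vectors $(f_{ii})_i$ and $(x_i^*)_i$. A maximum flow computation decides whether a pair extends to a realizable pattern, and (5) gives the profile after the spread move. The representative is $\tau$-safe if no move is a meeting and every move has a $(\tau-1)$-safe reply.

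The sets of safe profiles decrease with $\tau$, so they stabilize after $n^{O(p)}$ iterations. Divider wins exactly when the final set contains the profile of an initial placement. For Rendezvous in Time, stop after $\tau$ iterations or upon stabilization. The total time is $n^{O(p)}$. ∎

### The barrier

**Proof of Theorem 4.** Partition the graph of an instance into twin classes, with $s$ and $t$ made singletons. The *summary* of the instance records the class sizes, the adjacencies within and between classes, the classes of $s$ and $t$, and $\min(k,|V(G)|)$. It is computable in polynomial time and determines the answer. For bounded vertex cover number, it has $O(\log|V(G)|)$ bits.

By assumption, there is a parameterized reduction from Clique to Rendezvous or to its complement. Fix $\ell$. For $r\le n$, map an $r$-tuple of graphs on $\{1,\dots,n\}$ to the summary obtained by applying the reduction to their disjoint union. This summary has at most $c_\ell\log n$ bits, where $c_\ell$ depends only on $\ell$. It determines whether all graphs of the tuple are free of $\ell$-cliques. For large $n$, take $r=\lfloor c_\ell\log n\rfloor+1$. Then there are at most $2^r$ summaries.

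Let $Y$ be a nonempty set of graphs on $\{1,\dots,n\}$ with no $\ell$-clique. Some summary is shared by at least $(|Y|/2)^r$ tuples from $Y^r$. At least half of the graphs in $Y$ occur in these tuples. Record this summary, remove those graphs from $Y$, and repeat. Starting with all graphs that have no $\ell$-clique, we finish after $O(n^2)$ rounds. The recorded summaries form the advice, which has $O(n^2\log n)$ bits.

Given a graph, guess an $r$-tuple containing it, and accept if the summary of the tuple is in the advice. This accepts exactly the graphs with no $\ell$-clique. The running time is polynomial, and its degree does not depend on $\ell$. ∎

The proof applies to every isomorphism-invariant problem whose input is a graph with a constant number of marked vertices and of integers bounded by its order. This offers an explanation for the role of lists and weights observed in [12].

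## 8 Conclusion

Rendezvous is solvable in polynomial time for each fixed vertex cover number $p$, but the degree of the polynomial must grow as $2^{p-o(p)}$. For neighborhood diversity, the degree grows linearly. Both statements are unconditional. For logarithmic vertex cover number or constant treedepth, the problem is as hard as on general graphs.

Vertex integrity lies between vertex cover number and treedepth. Theorem 1 excludes an FPT algorithm for it, but the algorithm of Section 7 does not apply, and the graphs of Section 6 have unbounded vertex integrity. This leaves the following question: *can Rendezvous be solved in polynomial time for each fixed vertex integrity?*
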